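# Lattice Sums, Casimir Equations and Higher Derivative Corrections

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the Casimir equations obeyed by the automorphic forms that Lambert and West constructed by summing over a lattice in a representation of a duality group. For every split, simple, simply laced group, every irreducible representation and every order $s$ at which the sum is regular, we find all the Casimir operators that annihilate the sum. Outside a short list of representations there are none, and the sum then satisfies no covariant linear differential equation. For the **10** and **16** of $Spin(5,5)$, the **27** of $E_6$ and the **56** of $E_7$ there are precisely four independent equations. We also show that, for these groups and $E_8$, no such sum solves a Laplace equation whose source is a polynomial in Eisenstein series and cusp forms. The proofs apply at the values of $s$ relevant to string theory, where the sums are defined by analytic continuation.

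## 1. Introduction

Type II string theory on a torus is believed to be invariant under a discrete U-duality group $G({\bf Z})$ [1]. The coefficients of its higher derivative terms are then automorphic functions of the scalars, as was first seen for the $R^4$ term [2]. Supersymmetry imposes differential equations on these functions [3]. The coefficients of $R^4$ and $D^4R^4$ obey Laplace eigenvalue equations, while that of $D^6R^4$ obeys a Laplace equation with a quadratic source [4,5]. There are also stronger, tensorial, equations [6].

Lambert and West [7] associated an automorphic form to any representation $V$ of $G$. It is a sum, over a lattice in $V$, of a power $u^{-s}$ of the norm determined by the scalars. They showed that the weights of $V$ govern its asymptotics. They also suggested that it should be an eigenfunction of the $r$ Casimirs of $G$, where $r$ is the rank, and asked how equations with sources might arise.

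Obers and Pioline [8] had already shown that the sum is a Laplace eigenfunction if it is restricted to half-BPS charges, and that this constraint is needed for the individual terms to be eigenfunctions. The constrained sums are Langlands Eisenstein series, and they give the $R^4$ and $D^4R^4$ couplings [5,9,10]. The unconstrained sums were expanded for general $V$ in [11], where the $SO(5,5)$ sum at $s=3/2$ was found to conflict with string perturbation theory. It has therefore been expected that the unconstrained sums are not usually eigenfunctions. To our knowledge the equations that they do obey have not been determined.

This question cannot be settled term by term. The sums often diverge at the physical values of $s$, and different terms can cancel. For example, take the even unimodular lattice of signature $(5,5)$ with quadratic form $Q$. Poisson resummation shows that the completed form of $\sum Q(\psi)u^{-s-1}$ is odd under $s\to 5-s$. It therefore vanishes on the whole moduli space at $s=5/2$.

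In this paper we will find the complete set of Casimir equations. Their number is $r-k_V$, where $k_V$ is an integer fixed by the symmetric powers of $V$ and equal to $r$ in all but a few cases. The main step is to isolate individual exponentially small terms in the sum. Each of these forces the leading symbol of any equation to vanish in a definite direction in weight space.

The paper is arranged as follows. In section two we state the results and derive the equations that do hold. In section three we analyse the non-perturbative terms. In section four we show that there are no other equations and apply this to U-duality. Section five contains our conclusions. Appendices A, B and C deal with weights, two analytic facts and tensor valued forms respectively.

## 2. Lattice Sums and Their Differential Equations

Let $G$ be split, simple, simply connected and simply laced, of rank $r$, with maximal compact subgroup $H$. We write $\mathfrak g=\mathfrak h\oplus\mathfrak p$ and choose a Cartan subalgebra $\mathfrak a\subset\mathfrak p$. Roots have length squared two, $\rho$ is the Weyl vector, $\theta$ the highest root and $\omega_i$ the fundamental weights in Bourbaki's numbering.

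Let $V$ be a non-trivial irreducible real representation with highest weight $\lambda$ and dimension $N$. We give it an $H$-invariant inner product for which $\mathfrak p$ acts symmetrically. Let $\Lambda=\oplus_\mu\Lambda_\mu$ be a $G({\bf Z})$-invariant lattice that is the sum of its weight components, such as a Chevalley lattice.

Put $f_0(x)=e^{-\pi|x|^2}$. If $f$ is a polynomial times $f_0$ we define

$$Z_s[f](g)=2\int_0^\infty\frac{dt}{t}\,t^{2s}\sum_{\psi\in\Lambda\setminus0}f(t\,g^{-1}\psi).\tag{2.1}$$

Up to normalisation the invariant form of [7] is

$$\Phi_s=Z_s[f_0]=\pi^{-s}\Gamma(s)\sum_{\psi\in\Lambda\setminus0}u^{-s},\qquad u=|g^{-1}\psi|^2,\tag{2.2}$$

and other choices of $f$ give its tensor valued relatives. Poisson resummation continues (2.1) to all $s$, with at most simple poles at $s=0$ and $s=N/2$. At these two points $\Phi_s$ will mean the constant term of the Laurent expansion.

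An element $X$ of the enveloping algebra $U(\mathfrak g)$ acts on functions of $g$ by right differentiation. We have $XZ_s[f]=Z_s[Xf]$, where $T\in\mathfrak g$ acts on $f$ as $-(Tx)\cdot\partial_x$. Suppose that $X$ has order $d$ and leading symbol $\sigma_X$, a homogeneous polynomial on $\mathfrak g^*$. Then

$$Xf_0=\Big((2\pi)^d\,\sigma_X(M(x))+\hbox{terms of degree}<2d\Big)f_0,\qquad M(x)(T)=x\cdot Tx.\tag{2.3}$$

We extend the dot product bilinearly to complex $x$.

Since $G$ is split, the invariant differential operators on $G/H$ are the Casimir operators, that is the elements $D$ of the centre of $U(\mathfrak g)$. The Harish-Chandra isomorphism identifies $D$ with a Weyl invariant polynomial $\gamma_D$ on $\mathfrak a^*_{\bf C}$. The eigenvalue of $D$ on the representation $V_\chi$ of highest weight $\chi$ is $\gamma_D(\chi+\rho)$. The leading part of $\gamma_D$ is the restriction of $\sigma_D$ to $\mathfrak a^*$. Finally we define

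$$\mathcal L_V={\rm span}_{\bf C}\{\chi-q\lambda\ :\ V_\chi\subset{\rm Sym}^qV\},\qquad k_V=\dim\mathcal L_V.\tag{2.4}$$

We will prove the following four statements.

**(A)** *For every complex $s\neq0,N/2$,*

$$D\Phi_s=0\quad\Longleftrightarrow\quad\gamma_D\ \hbox{vanishes on}\ \ 2s\lambda-\rho+\mathcal L_V.\tag{2.5}$$

*Thus there are $r-k_V$ independent Casimir equations. One has $k_V=r$ unless, up to a symmetry of the Dynkin diagram, $V$ occurs in the table below.*

**(B)** *If $k_V=r$ then, for every $s$, the equation $X\Phi_s=0$ holds only for $X\in U(\mathfrak g)\mathfrak h$. These $X$ annihilate every function on $G/H$.*

**(C)** *Let $r\geq2$ and $k_V>0$, and let $\Delta$ be the Laplacian. For every $s$ and every polynomial $p\neq0$, the function $p(\Delta)\Phi_s$ is not a polynomial in standard automorphic forms.*

Here a standard automorphic form is a $G({\bf Z})$-invariant function on $G/H$ of moderate growth that spans a finite dimensional space under the Casimirs. Constants, cusp forms, Eisenstein series and their Laurent coefficients are examples.

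**(D)** *For $s$ outside a countable set, $Z_s[Pf_0]$ is non-zero for every non-zero homogeneous polynomial $P$ of even degree.*

| $G$ and $V$ | generating pairs $(\chi;q)$ | $k_V$ |
|---|---|---|
| $SL(n)$, ${\bf n}$ | $(\lambda;1)$ | $0$ |
| $SL(n)$, $\wedge^2$, $n\geq4$ | $(\omega_{2i};i)$ for $1\leq i\leq n/2$, with $\omega_n=0$ | $\lfloor n/2\rfloor-1$ |
| $Spin(r,r)$, ${\bf 2r}$ | $(\lambda;1),(0;2)$ | $1$ |
| $Spin(5,5)$, ${\bf 16}$ | $(\lambda;1),(\omega_1;2)$ | $1$ |
| $E_6$, ${\bf 27}$ | $(\omega_1;1),(\omega_6;2),(0;3)$ | $2$ |
| $SL(6)$, ${\bf 20}$; $Spin(6,6)$, ${\bf 32}$; $E_7$, ${\bf 56}$ | $(\lambda;1),(\theta;2),(\lambda;3),(0;4),(\lambda';4)$ | $3$ |

In the last row $\lambda'$ is the highest weight of $\wedge^2V$. The middle column records known decompositions [12,13]. One has $V_\chi\subset{\rm Sym}^qV$ precisely when $(\chi;q)$ is a non-negative integer combination of the pairs shown. The last column follows at once.

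The implication from right to left in (2.5) is a consequence of a theorem of Knop [14], which we apply to the action of $G_{\bf C}\times{\bf C}^*$ on $V_{\bf C}$. The theorem describes the centre of the algebra of invariant differential operators with polynomial coefficients. This centre is isomorphic to the ring of polynomial functions on the span of the pairs $(\chi;q)$ that are invariant under a certain finite group of affine transformations. A central operator acts on the polynomials of type $V_\chi^*$ and degree $q$ by its value at $(\chi;q)$.

The Euler operator $E=x\cdot\partial_x$ and the Casimir $D$ are both central. They correspond to the functions $q$ and $\gamma_D(-\rho-\chi)$. The right hand side of (2.5) says that the second function vanishes on the hyperplane $q=-2s$. It is then divisible by $q+2s$, and the quotient is again invariant. Hence $D=(E+2s)D'$ on $V$ for some operator $D'$ with polynomial coefficients. Integrating by parts in (2.1) gives

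$$Z_{s'}[Df_0]=2(s-s')\,Z_{s'}[D'f_0].\tag{2.6}$$

This vanishes at $s'=s$ provided $s\neq0,N/2$.

## 3. The Non-perturbative Terms

In this section we will prove the statement on which the converse rests. Following Wildberger [15], we call a set of weights *root-distinct* if no two of them differ by a root.

Let $\mu_0,\ldots,\mu_k$, with $k\geq1$, be root-distinct weights of $V$ such that the $\beta_a=\mu_a-\mu_0$ are linearly independent. Choose $\zeta\in\mathfrak a$ with $\beta_a(\zeta)=1$ for all $a$, and consider the group elements

$$g^{-1}=y^\zeta e^\phi,\qquad\phi\in\mathfrak a,\quad y\to\infty.\tag{3.1}$$

By a *power sum* we mean a finite linear combination of the functions $y^b(\log y)^q$, with $b$ complex and $q$ a non-negative integer. The statement is the following.

**(E)** *Suppose that, for each $\phi$, the function $X\Phi_s$ is a power sum up to an error $O(e^{-\epsilon y^{\kappa_0}})$, with $\epsilon>0$ and $\kappa_0>1$. Then $\sigma_X$ vanishes on the span of the $\beta_a$.*

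### 3.1 The expansion

We use a rearrangement of the Chowla–Selberg expansion [16,11]. Call the eigenvalues $j$ of $\zeta$ on $V$ the levels. Let $L_j$ be the part of $e^\phi\Lambda$ at level $j$, with rank $N_j$ and covolume $v_j$.

The function $Xf_0$ is a finite sum of monomials times $f_0$. Each of these is a product $\prod_jf_j$ over the levels, and its lattice sum is the product of the functions

$$\Theta_j=\sum_{m\in L_j}f_j(ty^jm)=\frac1{v_j(ty^j)^{N_j}}\sum_{n\in L_j^*}\hat f_j\Big(\frac n{ty^j}\Big).\tag{3.2}$$

Let $\Theta_j^\infty$ be the $m=0$ term of the first expression and $\Theta_j^0$ the $n=0$ term of the second. Telescoping twice gives

$$\begin{aligned}\prod_l\Theta_l-\prod_l\Theta_l^\infty={}&\sum_j\Big(\prod_{l<j}\Theta_l^0\Big)(\Theta_j-\Theta_j^\infty)\prod_{l>j}\Theta_l^\infty\\&+\sum_{i<j}\Big(\prod_{l<i}\Theta_l^0\Big)(\Theta_i-\Theta_i^0)\Big(\prod_{i<l<j}\Theta_l\Big)(\Theta_j-\Theta_j^\infty)\prod_{l>j}\Theta_l^\infty.\end{aligned}\tag{3.3}$$

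We insert this in (2.1). After rescaling $t$, each term of the first line gives a power of $y$, with exponent affine in $s$, times a meromorphic function of $s$. The second line gives an entire function of $s$. Hence for every $s$

$$X\Phi_s=\Pi(y)+\sum_{i<j}\ \sum_{m\in L_j\setminus0}\ \sum_{n\in L_i^*\setminus0}I_{m,n}(y),\tag{3.4}$$

where $\Pi$ is a power sum and $I_{m,n}$ includes the sum over monomials.

For a given pair $(m,n)$ we put

$$\kappa=j-i,\qquad Y=y^\kappa,\qquad c=|m||n|,\qquad t_*^2=\frac{|n|}{|m|}\,y^{-i-j},\qquad t^2=z\,t_*^2.\tag{3.5}$$

Then

$$I_{m,n}=\int_0^\infty\frac{dz}z\,e^{-\pi cY(z+1/z)}A_{m,n}(z,y).\tag{3.6}$$

Here $A_{m,n}$ is a finite linear combination of products of powers of $z$, powers of $y$ and the functions $\Theta_l$ with $i<l<j$. The argument of $\Theta_l$ is given by

$$(ty^l)^2=z\,\frac{|n|}{|m|}\,y^{2l-i-j}.\tag{3.7}$$

In any closed sector inside $|\arg(ty^l)^2|<\pi/2$, the function $\Theta_l$ is holomorphic and is $O(1+|ty^l|^{-N_l})$. Also $|m|$ and $|n|$ are bounded below. It follows that for real $y\geq1$

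$$|I_{m,n}|\leq C(cY)^Be^{-2\pi cY},\tag{3.8}$$

with $B$ and $C$ independent of $m$ and $n$. The number of pairs with $c$ below a given bound is finite and grows at most polynomially with the bound.

### 3.2 Separating the terms

We first show that $e^{2\pi cY}I_{m,n}$ is holomorphic and polynomially bounded in a region

$$|\arg Y|\leq\pi/2+\eta,\qquad|Y|\geq1,\qquad\eta>0.\tag{3.9}$$

Write $z=e^{2\tau}$ and $w=2\sinh\tau$. Then

$$e^{2\pi cY}I_{m,n}=\int_{-\infty}^\infty\frac{2\,dw}{\sqrt{4+w^2}}\,e^{-\pi cYw^2}A_{m,n}(z,y).\tag{3.10}$$

For $0\leq\arg Y\leq\pi/2+\eta$ we rotate the $w$ contour through the angle $-\eta$. This gives $|\arg(Yw^2)|\leq\pi/2-\eta$ for small $\eta$, so the Gaussian decays.

Since $\tan\arg w=\coth({\rm Re}\,\tau)\tan({\rm Im}\,\tau)$, we have $|\arg z|\leq2\eta$ on the new contour. There is a $\delta>0$ such that $|2l-i-j|\leq(1-\delta)\kappa$ for all the intermediate levels. The phase of (3.7) is therefore at most $2\eta+(1-\delta)(\pi/2+\eta)$, which is less than $\pi/2$ if $\eta<\delta\pi/6$. Hence (3.10) converges and is polynomially bounded. For negative $\arg Y$ we rotate the other way.

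Now let $T_{\kappa,c}$ be the finite sum of all the $I_{m,n}$ with given $\kappa$ and $c$. We claim that the hypothesis of (E) implies

$$T_{\kappa,c}(y)\equiv0\qquad\hbox{for all }c\hbox{ and all }\kappa\leq1.\tag{3.11}$$

We use the fact, recalled in appendix B, that a polynomially bounded holomorphic function on (3.9) vanishes if it decays exponentially on the real axis.

By (3.8), the difference between $\Pi$ and the power sum in (E) decays exponentially in a positive power of $y$. It therefore vanishes. Next order the pairs $(\kappa,c)$ first by $\kappa$ and then by $c$. This is a well ordering, so if (3.11) fails there is a first non-zero $T_{\kappa,c}$, and it has $\kappa\leq1$. It equals the error term in (E) minus the sum of all the later terms. By (3.8) and the discreteness of the values of $c$, the function $e^{2\pi cY}T_{\kappa,c}$ decays exponentially in $Y$ on the real axis. It must then vanish, which is a contradiction.

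### 3.3 The saddle point

Fix a pair with $\kappa=1$. As $y\to\infty$ the integral (3.6) is dominated by $z=1$. There the arguments of $f_j$ and $\hat f_i$ are $\sqrt{cy}\,m/|m|$ and $\sqrt{cy}\,n/|n|$.

Polynomial insertions at any other level contribute only a bounded amount relative to the Gaussian sum at that level. The highest power of $y$ therefore comes from the monomials of degree $2d$ in (2.3) that involve only the levels $i$ and $j$. At leading order the Fourier transform replaces the variable at level $i$ by $-\sqrt{-1}$ times itself. Laplace's method gives

$$I_{m,n}=(cy)^{d-\frac12}e^{-2\pi cy}\;t_*^{2s}\,\vartheta(t_*)\,\Big((2\pi)^d\sigma_X(M(x_*))+o(1)\Big),\tag{3.12}$$

where

$$x_*=\frac m{|m|}-\sqrt{-1}\,\frac n{|n|},\qquad\vartheta(t)=\sum_{\psi\in\Lambda}e^{-\pi t^2|g^{-1}\psi|^2}>0.\tag{3.13}$$

The approximation is uniform because the logarithm of a Gaussian theta function has bounded derivative with respect to $\log t$.

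We now let $\phi$ vary. Write $m=\sum e^{\mu(\phi)}m_\mu$ and $n=\sum e^{-\nu(\phi)}n_\nu$, with $m_\mu\in\Lambda_\mu$ and $n_\nu\in\Lambda_\nu^*$. Then

$$c(\phi)^2=\sum_{\mu,\nu}|m_\mu|^2|n_\nu|^2\,e^{2(\mu-\nu)(\phi)}.\tag{3.14}$$

Call a pair *admissible* if the differences $\mu-\nu$ occurring here are exactly $\beta_1,\ldots,\beta_k$. Such pairs exist: take $m$ supported on $\mu_1,\ldots,\mu_k$ and $n$ on $\mu_0$.

In an admissible pair one of $m$ and $n$ involves only one weight. Otherwise the identity $(\mu-\nu)+(\mu'-\nu')=(\mu-\nu')+(\mu'-\nu)$ would give a linear relation among the $\beta_a$. The weights occurring in $x_*$ therefore form a translate of $\pm\{\mu_0,\ldots,\mu_k\}$, and so are root-distinct. Consequently $M(x_*)$ vanishes on all the root generators. On $\mathfrak a$ it is given by

$$M(x_*)=d\log c(\phi).\tag{3.15}$$

Choose an admissible pair for which the coefficient of $e^{2\beta_1(\phi)}$ in (3.14) is as small as possible. Let $\mathcal P$ be the finite set of pairs with the same function $c(\phi)$. All of them are admissible. For $\phi$ outside a set of measure zero, they are precisely the pairs that make up $T_{1,c}$. Equations (3.11), (3.12) and (3.15) then give

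$$\sigma_X(d\log c)\sum_{\mathcal P}t_*^{2s}\vartheta(t_*)=o\Big(\sum_{\mathcal P}|t_*^{2s}|\,\vartheta(t_*)\Big).\tag{3.16}$$

For real $s$ every term in the sum is positive, and so $\sigma_X(d\log c)=0$.

### 3.4 Complex values of $s$

For non-real $s$ we must check that the sum on the left of (3.16) does not cancel. By (3.2) its terms have the form $y^{b_j}(C_{m,n}(\phi)+o(1))$. The exponent depends only on the level $j$ of $m$, and ${\rm Im}\,b_j=-(2j-1)\,{\rm Im}\,s$. With $\ell^2=|n|/|m|$ the coefficient is

$$C_{m,n}(\phi)=\ell^{2s}\prod_{l<j-\frac12}\big(v_l\,\ell^{N_l}\big)^{-1}\sum_{m'\in L_{j-1/2}}e^{-\pi\ell^2|m'|^2}.\tag{3.17}$$

The last factor is one if $j-\frac12$ is not a level. Different levels oscillate with different frequencies in $\log y$ and cannot cancel one another. It therefore suffices to show that, for each level occurring in $\mathcal P$, the sum of the analytic functions $C_{m,n}(\phi)$ is not identically zero.

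Take $\phi=R\phi_0$ with $R\to\infty$. We choose $\phi_0$ to take different values on different weights and to satisfy $\beta_1(\phi_0)>\beta_a(\phi_0)$ for $a>1$. Then $m$ and $n$ are dominated by the components with $\mu-\nu=\beta_1$.

The last factor of (3.17) is a product of theta functions of the individual weight lattices. Each of these is asymptotic to a positive constant times a real exponential in $R$. Hence

$$C_{m,n}\sim C'\,e^{b'R}\,\Big(\frac{|n_\nu|}{|m_\mu|}\Big)^{s}e^{-sR(2\mu-\beta_1)(\phi_0)},\qquad C'>0,\quad b'\in{\bf R}.\tag{3.18}$$

Terms with different $\mu$ again have different frequencies. By our minimal choice, $m_\mu$ and $n_\nu$ are shortest non-zero vectors of their lattices, since otherwise we could shorten one of them and keep the pair admissible. Terms with the same $\mu$ therefore have the same phase. Thus the terms of fastest growth do not cancel, as required.

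We have shown that $\sigma_X(d\log c(\phi))=0$ for almost all $\phi$, and so for all $\phi$. By (3.14), $d\log c$ ranges over the open simplex with vertices $\beta_a$. Since $\sigma_X$ is homogeneous it vanishes on their span, which proves (E).

When $X=1$ the argument does not need the weights to be root-distinct. It then shows that $\Phi_s$ is never identically zero.

## 4. The Complete Set of Equations

In this section we will deduce (A), (B) and (C). Appendix A provides $k+1$ affinely independent root-distinct weights. It gives $k=k_V$ for the representations in the table, and $k=r$ for all the others. In either case $k\geq k_V$.

Let $\mathcal R$ be the ring of Weyl invariant polynomials. Let $\mathcal I\subset\mathcal R$ be the ideal of those $\gamma_D$ with $D\Phi_s=0$, and $\mathcal I_0$ the ideal of those that vanish on $2s\lambda-\rho+\mathcal L_V$. In section two we showed that $\mathcal I_0\subset\mathcal I$. The ideal $\mathcal I_0$ is prime, and $\mathcal R/\mathcal I_0$ has Krull dimension $k_V$.

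By (E), the leading parts of all the elements of $\mathcal I$ vanish on a subspace of dimension $k$. Passing to leading parts preserves the Hilbert function, and so

$$k\leq\dim\mathcal R/\mathcal I\leq\dim\mathcal R/\mathcal I_0=k_V.\tag{4.1}$$

For $k=0$ this just uses $\Phi_s\neq0$. We conclude that $k=k_V$. A proper quotient of a finitely generated integral domain has smaller dimension, so $\mathcal I=\mathcal I_0$. This proves (A).

Suppose next that $k_V=r$ and $X\Phi_s=0$ with $X\notin U(\mathfrak g)\mathfrak h$. Modulo $U(\mathfrak g)\mathfrak h$ we may take $X$ to be a symmetrised polynomial in $\mathfrak p$, whose symbol is non-zero on $\mathfrak p^*$. Since $\Phi_s$ is invariant under $H$, every $H$-conjugate of $X$ also annihilates it. By (E) the symbol vanishes on every $H$-conjugate of $\mathfrak a^*$. These fill out $\mathfrak p^*$, and this contradiction proves (B).

To prove (C) we use two weights whose difference $\beta$ is not proportional to any root. Appendix A shows that they exist. Starting from any $\zeta$ with $\beta(\zeta)=1$, we add a large generic element of the kernel of $\beta$. We then have $\kappa_0=\min_\alpha|\alpha(\zeta)|>1$, the minimum being over all roots.

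By appendix B, every standard automorphic form is a power sum along (3.1), up to an error $O(e^{-\epsilon y^{\kappa_0}})$. The same is then true of any polynomial in such forms. If $p(\Delta)\Phi_s$ were such a polynomial, (E) would make the symbol of $p(\Delta)$ vanish at $\beta$. But its value there is a non-zero multiple of $|\beta|^{2\deg p}$. This proves (C).

Let us now apply these results to the U-duality groups. The numbers of independent Casimir equations for the string and particle multiplets are as follows.

| Dimension | $G$ | String multiplet | Equations | Particle multiplet | Equations |
|---|---|---|---|---|---|
| 7 | $SL(5)$ | **5** | 4 | **10** | 3 |
| 6 | $Spin(5,5)$ | **10** | 4 | **16** | 4 |
| 5 | $E_6$ | **27** | 4 | $\overline{\bf 27}$ | 4 |
| 4 | $E_7$ | **133** | 0 | **56** | 4 |
| 3 | $E_8$ | **3875** | 0 | **248** | 0 |

As an example, take the **10** of $Spin(5,5)$. The subspace in (2.5) is the line $(\nu,-3,-2,-1,0)$. Let $C_{2j}$ and $\tilde C_5$ be the Casimirs with polynomials $\sum_i\nu_i^{2j}$ and $\nu_1\cdots\nu_5$. Then

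$$\begin{gathered}\tilde C_5\Phi_s=0,\qquad(C_4-98)\Phi_s=(C_2-14)^2\Phi_s,\\(C_6-794)\Phi_s=(C_2-14)^3\Phi_s,\qquad(C_8-6818)\Phi_s=(C_2-14)^4\Phi_s.\end{gathered}\tag{4.2}$$

These relations are familiar from the dual pair $O(5,5)\times SL(2)$. Statement (A) adds that they generate every Casimir equation, at every regular value of $s$.

In dimensions three to six every non-trivial irreducible representation has $k_V>0$. The coefficients of $R^4$, $D^4R^4$ and $D^6R^4$ obey Laplace equations whose sources are polynomials in standard automorphic forms [5]. By (C), none of them is a multiple of an unconstrained sum $\Phi_s$, whatever the representation and whatever $s$. This remains true if we are allowed to add Eisenstein series and cusp forms to the sum.

## 5. Conclusion

We have found all the Casimir equations obeyed by the invariant automorphic forms of [7]. The suggestion made there, that the highest weight fixes the values of all $r$ Casimirs, is correct precisely for the defining representation of $SL(n)$ and its dual. In general the point $2s\lambda-\rho$ is replaced by the affine space $2s\lambda-\rho+\mathcal L_V$. For all but the tabulated representations this is the whole weight space, and no covariant linear equation survives.

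The cancellation described in the introduction shows that some exceptional values of $s$ must be allowed in (D). For the invariant forms, by contrast, (A) shows that there are no accidental Casimir equations at any regular $s$.

We have not determined the exceptional set in (D), nor the tensorial equations of the tabulated representations at those values of $s$. The argument of section three applies to any split group, but the count of weights in appendix A uses the assumption that $G$ is simply laced.

## Appendix A: Root-Distinct Sets of Weights

In this appendix we construct the sets of weights used in section four. We call a representation *full* if it has $r+1$ affinely independent root-distinct weights.

**Representations with a zero weight.** All the roots are then weights. The set $\{\alpha_1,\ldots,\alpha_r,-\theta\}$ is root-distinct and affinely independent, so $V$ is full. This covers the adjoint representations and all representations of $E_8$.

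**Other non-minuscule representations.** Here some weight has product at least two with some root. We show by induction on $r$ that $V$ is full. For $r=1$ we take $\pm\lambda$.

For $r>1$ we delete an end node of $A_r$, node 1 of $D_r$ or $E_6$, or node 7 of $E_7$. This leaves a simple subgroup $G'$ of rank $r-1$. The corresponding fundamental coweight $\varpi$ grades $V$ into consecutive levels, and takes only the values $0,\pm1$ on roots.

Suppose that one level contains a full representation of $G'$, and that another level lies at distance at least two from it. Adding any weight of the second level then shows that $V$ is full.

All roots are Weyl conjugate, so some level contains a non-minuscule representation of $G'$. This is full by induction. We are therefore done if there are at least four levels. The number of levels is $1+(\lambda-w_0\lambda)(\varpi)$, where $w_0$ is the longest Weyl element. Apart from the adjoint representations, the non-minuscule cases with fewer than four levels have exactly three, and are the following.

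- For $A_r$, $\lambda=\omega_a+\omega_b$. As $V$ is not the adjoint, we can choose to delete an end node different from $a$ and $b$. The top level is then non-minuscule.
- For $D_r$, $\lambda=(1^j,0^{r-j})$ with $j\geq3$, up to the sign of the last entry. The top level has highest weight $(1^{j-1},0^{r-j})$ and is non-minuscule.

In both cases the bottom level lies at distance two from the top, so $V$ is full. There are no such cases for $E_6$ or $E_7$. Indeed the values of $(\omega_i-w_0\omega_i)(\varpi)$ are $(2,2,3,4,3,2)$ and $(2,3,4,6,5,4,3)$ respectively.

**Exterior powers.** The weights of $\wedge^j$ of $SL(n)$ are the $j$-element subsets of $n$ points. Two of them are root-distinct if they share at most $j-2$ points.

For $j=3$ and $n\geq7$ take the $n$ translates of $\{0,1,3\}$ modulo $n$. Any two share at most one point. Their incidence matrix has eigenvalues $1+\xi+\xi^3$ with $\xi^n=1$. These are non-zero, since vanishing would require both $\xi$ and $\xi^3$ to be primitive cube roots of unity. Hence $\wedge^3$ is full.

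We pass from $(j,n)$ to $(j+1,n+1)$ when $j\geq3$ and $n-j\geq4$. Add the new point to each of the $n$ chosen subsets. Then include one $(j+1)$-element subset of the old points that contains none of the chosen subsets. It exists because

$$\binom n{j+1}>n(n-j).\tag{A.1}$$

For $n-j=4$ the left hand side is $\binom n3\geq5n$. Otherwise it is at least $\binom n4>n(n-3)$. Using also the symmetry $j\to n-j$, we find that $\wedge^j$ is full whenever $3\leq j\leq n-3$ and $n\geq7$.

**Spinors.** The weights of a half-spinor of $D_r$ are the even subsets of $r$ points. Two of them differ by a root when their symmetric difference has two elements. For $r\geq7$ take the $r$ four-element subsets just constructed, together with the empty set. This shows that the half-spinor is full.

**The table.** The remaining minuscule representations are those in the table. In each case there are $k_V+1$ weights at mutual squared distance four, and these are root-distinct and affinely independent.

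- For $\wedge^2$ take $\lfloor n/2\rfloor$ disjoint pairs.
- For the vector take $\pm\lambda$.
- For the **16** take the empty set and a four-element subset.
- For the **27** take three weights whose sum is zero.
- For the **20** take the triples $123,145,246,356$. The same differences occur in the **32** and the **56**, which contain the **20** as a level for a regular $SL(6)$ subgroup.

Finally, let $r\geq2$ and $k_V>0$. We need a difference of weights $\beta$ that is not proportional to a root. If $V$ is minuscule any root-distinct pair will do, since $|\beta\cdot\alpha|\leq2$ excludes higher multiples of a root $\alpha$. Otherwise $V$ contains a non-minuscule representation of a regular $SL(3)$ subgroup. Its weights include those of the ${\bf 6}$, $\bar{\bf 6}$ or ${\bf 8}$. Each of these has two weights with $|\beta|^2=6$, and no rational multiple of a root has this length.

## Appendix B: Two Analytic Facts

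The first fact is a classical consequence of the Phragmén–Lindelöf principle [17]. Let $J$ be holomorphic and $O(|Y|^B)$ for $|Y|\geq1$ and $|\arg Y|\leq\Omega$, where $\pi/2<\Omega<\pi$. If $J=O(e^{-\epsilon Y})$ on the positive axis, then $J=0$.

To see this, translate $Y$ so that $J$ is defined on the whole sector. The function

$$J(Y)\,(1+Y)^{-B}\exp\big(\epsilon(1+i\cot\Omega)Y\big)\tag{B.1}$$

is of exponential type and is bounded on the rays $\arg Y=0$ and $\arg Y=\Omega$. It is therefore bounded between them. Since $\cot\Omega<0$, the function $J$ decays exponentially along the positive imaginary axis. Similarly it decays along the negative one. A bounded holomorphic function on a half-plane with such boundary values vanishes, and we apply this to $J(Y)(1+Y)^{-B}$.

The second fact concerns a standard automorphic form $F$ evaluated at $a=y^{-\zeta}e^{-\phi}$, where $\kappa_0=\min_\alpha|\alpha(\zeta)|>0$. It states that $F(a)$ is a power sum up to an error $O(e^{-\epsilon y^{\kappa_0}})$. We follow the usual comparison with the constant term [18], keeping track of the rate.

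Take the positive roots to be those with $\alpha(\zeta)<0$, and order them by decreasing height. Starting from $F_0=F$, define

$$F_i(g)=\int_0^1dx\;F_{i-1}(e^{xE_{\alpha_i}}g).\tag{B.2}$$

The integrand is periodic in $x$. Every $F_i$ has moderate growth and obeys the same elliptic equation $q(\Delta)F_i=0$, for some polynomial $q\neq0$.

By analytic elliptic regularity and the homogeneity of $G/H$, the function $z\mapsto F_i(ge^{zE_\alpha})$ extends holomorphically to a disc whose radius is independent of $g$. It is bounded there by a constant times the supremum of $|F_i|$ on the unit ball about $gH$.

Now $e^{zE_\alpha}a=a\,e^{za^{-\alpha}E_\alpha}$, and $a^\alpha$ is at least a constant times $y^{\kappa_0}$. At $g=a$ the integrand of (B.2) is therefore holomorphic, and polynomially bounded in $y$, in a strip of width proportional to $y^{\kappa_0}$. Shifting the contour in its non-zero Fourier modes gives

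$$F_{i-1}(a)-F_i(a)=O(e^{-\epsilon y^{\kappa_0}}).\tag{B.3}$$

The last $F_i$ is the constant term of $F$. The Casimirs act on it through constant coefficient operators in $\log a$, so it is an exponential polynomial in $\log a$. It is therefore a power sum in $y$.

## Appendix C: Tensor Valued Forms

In this appendix we prove (D). We first note that if $|g^{-1}\psi'|^2=c\,|g^{-1}\psi|^2$ for all $g$, then $\psi'$ is proportional to $\psi$. Indeed, multiplying $g^{-1}$ by a large dominant element of the torus picks out the component along the highest weight vector $e_\lambda$. This gives $(e_\lambda\cdot g^{-1}\psi')^2=c\,(e_\lambda\cdot g^{-1}\psi)^2$. By analyticity $e_\lambda\cdot g^{-1}(\psi'\mp\sqrt c\,\psi)$ vanishes identically for one choice of sign. Irreducibility then gives $\psi'=\pm\sqrt c\,\psi$.

Let $P_1,\ldots,P_K$ be a basis of the homogeneous polynomials of even degree $q$. Choose primitive lattice vectors $\psi_1,\ldots,\psi_K$ with $\det P_a(\psi_b)\neq0$. For $g_1,\ldots,g_K\in G$ and large ${\rm Re}\,s$, the determinant $\det Z_s[P_af_0](g_b)$ is a non-zero Gamma factor times

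$$\sum_{\psi'_1,\ldots,\psi'_K}\det\big(P_a(g_b^{-1}\psi_b')\big)\,\Big(\prod_b|g_b^{-1}\psi_b'|\Big)^{-2s-q}.\tag{C.1}$$

Take the $g_b$ generic and close to the identity. The product in (C.1) then equals $\prod_b|g_b^{-1}\psi_b|$ only if it does so identically in the $g_b$. By the remark above and primitivity, this forces $\psi_b'=\pm\psi_b$.

The corresponding coefficient of the Dirichlet series (C.1) is $2^K\det P_a(g_b^{-1}\psi_b)$, which is non-zero. The determinant is thus a non-zero meromorphic function of $s$. Away from its zeros and poles the functions $Z_s[P_af_0]$ are linearly independent. Taking the union of these discrete sets over all even $q$ proves (D).
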